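# Exact monotonicity of the local levels of higher criticism tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gontscharuk, Landwehr and Finner showed that the local levels of the one-sided higher criticism (HC) test are asymptotically non-increasing in the rank when the critical value $d$ grows like $\sqrt{2\log\log n}$. We prove that they are strictly decreasing for every sample size $n$ if and only if $d\ge2$. More generally, for $d\ge1$ they decrease up to rank $(d^2+2)n/6$, and this fraction of the ranks is optimal. For a given $n$, monotonicity breaks down at $d=2-\frac34(6/n)^{1/3}+O(n^{-2/3})$. A single formula, uniform in $n$ and in the ranks, describes the ratio of any two local levels as $d\to\infty$. Finally, for all $n$ and all $d\ge1$, the local levels of the two-sided test decrease strictly from both tails to the centre.

## 1. Introduction

Let $U_{1:n}\le\dots\le U_{n:n}$, $n\ge2$, be the order statistics of independent uniform variables on $[0,1]$. This is the null model of a goodness of fit (GOF) problem with a continuous distribution. The one-sided HC test with critical value $d>0$, cf. [4], rejects if
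$$
\sqrt n\,\frac{i/n-U_{i:n}}{\sqrt{U_{i:n}(1-U_{i:n})}}>d\qquad\text{for some } i\in\{1,\dots,n\}.
$$
The $i$th of these events equals $\{U_{i:n}<h(i)\}$, where $p=h(x)$ is the solution in $(0,1)$ of
$$
x-np=d\sqrt{np(1-p)},\qquad 0<x\le n. \tag{1.1}
$$
Its probability is the $i$th *local level*,
$$
\alpha_{i,n}=\mathbb P\big(U_{i:n}<h(i)\big)=\mathbb P\big(\mathrm{Bin}(n,h(i))\ge i\big).
$$
The two-sided test also rejects if $U_{i:n}>1-h(n+1-i)$ for some $i$. For $d\ge1$, which is the range considered in [7, Section 2], the two rejection events at a given rank are disjoint. The two-sided local levels are then
$$
\alpha^=_{i,n}=\alpha_{i,n}+\alpha_{n+1-i,n}. \tag{1.2}
$$

### 1.1. Asymptotic monotonicity of local levels

Gontscharuk, Landwehr and Finner [7] introduced local levels to describe where a GOF test is sensitive. They studied HC tests with the critical values $d_n\sim\sqrt{2\log\log n}$ of the Gumbel limit. Their Theorem 5.1 treats sequences of ranks $i_n<j_n$. It lists eleven cases in which $\alpha_{j_n,n}/\alpha_{i_n,n}$ has a positive limit not exceeding $1$, and it states that any other limit is $0$.

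That theorem makes no assertion for a fixed $n$ or a fixed $d$. Nor does it order two levels whose ratio tends to $1$, which is the case for all central ranks. Other work treats tests with equal local levels [6, 11], two-sample tests [5] and the global level of HC tests [10]. We know of no finite-sample ordering of the HC local levels.

### 1.2. Related results on binomial probabilities

For $d=0$ we have $\alpha_{i,n}=\mathbb P(\mathrm{Bin}(n,i/n)\ge i)$. Chvátal conjectured that this is smallest at the integer nearest to $n/3$. After a partial result of Rigollet and Tong [12], the conjecture was proved for large $n$ by Janson [9], and for all $n$ by Barabesi, Pratelli and Rigo [2] and by Sun [13]. Wiklund [14] considered constant shifts from the mean and used the interpolation by beta probabilities that we use below.

For $d>0$, the number $h(i)$ is the lower Wilson confidence limit, and the $\alpha_{i,n}$ are the peaks of its non-coverage probability. Lattice Edgeworth expansions, as in [3, 9], suggest a turning point near $(d^2+2)n/6$. They do not decide the question for a given $n$ or for extreme ranks.

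### 1.3. Outline of the paper

Section 2 extends the local levels to real ranks. Section 3 gives exact formulas for their derivative and their increments. Section 4 contains the main result, Theorem 4.1, followed by its sharpness and the formula for ratios. Two-sided tests are treated in Section 5, and open questions are listed in Section 6. The proofs are given in Appendices A, B and C.

## 2. HC local levels at real ranks

For real $x\in[1,n)$ we write
$$
k=n-x,\quad p=h(x),\quad q=1-p,\quad \xi=1/x,\quad\kappa=1/k .
$$
Let $\alpha(x)$ be the distribution function of the $\mathrm{Beta}(x,k+1)$ law at $p$. Then $\alpha$ extends continuously to $[1,n]$ and $\alpha(i)=\alpha_{i,n}$. Set
$$
z=z(x)=\Big(1+\frac{4xk}{nd^2}\Big)^{-1/2},\qquad M=\frac{xq+kp}2,\qquad P=\frac pM,\qquad Q=\frac qM .
$$
By (1.1), $xq-kp=x-np=d\sqrt{npq}$. Hence $4M^2=pq(nd^2+4xk)$ and $xq-kp=2zM$. Differentiating (1.1) with respect to $l=\log(p/q)$ gives $dx/dl=npq+(x-np)(q-p)/2=M$. Thus
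$$
xQ=1+z,\qquad kP=1-z,\qquad dl/dx=1/M, \tag{2.1}
$$
and consequently
$$
\frac{4z^2}{1-z^2}=d^2(\xi+\kappa),\qquad (1+z)P=\frac{4z^2x}{d^2n},\qquad (1-z)Q=\frac{4z^2k}{d^2n}. \tag{2.2}
$$
We also need the Kullback–Leibler exponent
$$
\Lambda(x)=x\log\frac{x}{np}+k\log\frac{k}{nq},
$$
extended continuously to $x=n$. By (2.1),
$$
\Lambda'(x)=H(z),\qquad\text{where}\quad H(z)=\log\frac{1+z}{1-z}-2z\ \ge\ \frac23z^3. \tag{2.3}
$$

## 3. Exact representations of local levels

For $a\ge1$ let $\varphi_a(s)=\int_0^1(1-u)^{a-1}e^{-su}\,du$, and define
$$
\Psi=\Psi(x)=\int_0^\infty\varphi_x(Pt)\,\varphi_{k+1}(Qt)\,dt .
$$
The first lemma shows that the local levels decrease where $\Psi>1$. Its bounds on $\vartheta$ are a continuous version of Bahadur's estimate for binomial tails [1].

**Lemma 3.1.** *For $d>0$ and $1\le x<n$,*
$$
-(\log\alpha)'(x)=2z\,\vartheta\,(\Psi-1),\qquad\text{where } 1\le\vartheta=\vartheta(x)\le e^{1/d^2}.
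$$

For $c>-1$ and $0\le w\le 1$ put $t_c(w)=(1+c)w/(1+cw)$, which increases in $c$.

**Lemma 3.2.** *For $d>0$ and $1\le x<n$,*
$$
\Psi>\int_0^1\Big(1+zw-\frac{Qw(1-w)}{1+zw+Qw}\Big)^{-1}\Big(1-zw+Pw\,t_{2P-z}(w)\Big)^{-1}dw \tag{3.1}
$$
*and*
$$
-\frac{\log(1+\kappa)}{1+z}\le\Psi-\frac1{2z}\log\frac{1+z}{1-z}\le\frac{\xi}{1+z}. \tag{3.2}
$$

Next we consider a single step from rank $i$ to rank $i+1$, as was done for $d=0$ in [9, 12]. For an integer $1\le i<n$, $k=n-i$ and $0\le u\le1$, let
$$
\pi_i=\binom ni h(i)^i(1-h(i))^k,\qquad F_i(u)=i\log\frac{h(i+u)}{h(i)},\qquad G_i(u)=k\log\frac{1-h(i)}{1-h(i+u)}.
$$
By (2.1),
$$
F_i'(u)=\frac{i\,(1+z(i+u))}{i+u},\qquad G_i'(u)=\frac{k\,(1-z(i+u))}{k-u}. \tag{3.3}
$$

**Lemma 3.3.** *It holds that*
$$
\alpha_{i,n}-\alpha_{i+1,n}=\pi_i(1-R_i),\qquad R_i=\int_0^1G_i'\,e^{F_i-G_i}\,du. \tag{3.4}
$$
*Moreover, as $\min(i,k)\to\infty$, uniformly in $0<d\le2$,*
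$$
\frac{12ik}{n}\cdot\frac{1-R_i}{1+z(i)}=d^2+2-\frac{6i}n+d\sqrt{\frac{i}{nk}}+O\Big(\frac1i+\frac1k\Big). \tag{3.5}
$$

## 4. Monotonicity of one-sided HC local levels

**Theorem 4.1 (Exact monotonicity).** *Let $n\ge2$ and $d\ge1$. Then*
$$
\alpha_{i,n}>\alpha_{j,n}\qquad\text{whenever}\quad 1\le i<j\le\min\Big\{n,\ \frac{d^2+2}{6}\,n\Big\}.
$$
*In particular, if $d\ge2$, then $\alpha_{1,n}>\alpha_{2,n}>\dots>\alpha_{n,n}$ for every $n$.*

**Remark 4.1.** If $d\le2$, then (1.1) gives $nh(1)\ge(\sqrt2-1)^2$, so that $\alpha_{1,n}\ge1-e^{-nh(1)}>0.15$. Hence every one-sided HC test of global level at most $0.15$ has strictly decreasing local levels, whatever the sample size.

The next theorem shows that neither the fraction $(d^2+2)/6$ nor the constant $2$ can be improved.

**Theorem 4.2 (Sharpness).**

(i) *Fix $d\in[1,2)$ and put $\theta=(d^2+2)/6$. There is an integer $C=C(d)$ such that, for all large $n$,*
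$$
\alpha_{1,n}>\dots>\alpha_{m,n}\le\alpha_{m+1,n}<\dots<\alpha_{n-C,n}
$$
*for a rank $m=\theta n+\frac d6\sqrt{\theta n/(1-\theta)}+O(1)$.*

(ii) *Let $d_n^*=2-\frac34(6/n)^{1/3}$. There is an absolute constant $C$ such that the following holds for all large $n$. If $d\ge d_n^*+Cn^{-2/3}$, the local levels are strictly decreasing. If $0<d\le d_n^*-Cn^{-2/3}$, then $\alpha_{i,n}<\alpha_{i+1,n}$ for some $i$.*

Thus the local levels are decreasing for all $n$ if and only if $d\ge2$.

**Remark 4.2.** The constant $C$ in (i) cannot be omitted in general. The Poisson limit gives $\alpha_{n-1,n}/\alpha_{n,n}\to(1+\lambda)e^{d^2-\lambda}$ with $\lambda=(d+\sqrt{d^2+4})^2/4$. For $d=1.9$ this limit is $1.04\ldots$, so for large $n$ the local levels fall, rise and fall again.

We now turn to the size of the decrease.

**Theorem 4.3 (Ratios of local levels).** *There is an absolute constant $C$ such that, for all $n\ge2$, $d\ge2$ and $1\le i<j\le n$,*
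$$
\left|\frac{\log(\alpha_{i,n}/\alpha_{j,n})}{\Lambda(j)-\Lambda(i)}-1\right|\le\frac C{\log d}.
$$
*The order $1/\log d$ is optimal.*

**Remark 4.3.** It follows that
$$
\frac{\alpha_{j,n}}{\alpha_{i,n}}=\exp\Big(-\int_i^jH(z(x))\,dx\Big)+O\Big(\frac1{\log d}\Big)
$$
uniformly in $n$ and $i<j$. This replaces the case distinctions in [7, Theorem 5.1] and applies to every sequence $d_n\to\infty$. For example, let $d_n^2\sim2u_n$ with $u_n=\log\log n$. If $i_n/u_n\to c>0$ and $j_n=i_n+m$, the ratio tends to $\exp\{-mH((1+2c)^{-1/2})\}$. If $i_n/u_n^3\to c_1>0$ and $j_n/u_n^3\to c_2$, it tends to $\exp\{-\frac{\sqrt2}3(c_1^{-1/2}-c_2^{-1/2})\}$. Both values agree with the expansions in [7].

## 5. Monotonicity of two-sided HC local levels

By (1.2), a two-sided local level is the sum of two terms that move in opposite directions when $d\ge2$. The term belonging to the nearer tail always prevails, and this remains true for $1\le d<2$.

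**Theorem 5.1 (Two-sided tests).** *For all $n\ge3$ and $d\ge1$,*
$$
\alpha^=_{i,n}>\alpha^=_{i+1,n},\qquad 1\le i<n/2 .
$$

By symmetry, the two-sided local levels are largest at ranks $1$ and $n$ and smallest at the median rank or ranks.

## 6. Concluding remarks

The order of the local levels is now known for every $n$ for one-sided tests with $d\ge2$ and for two-sided tests with $d\ge1$. For one-sided tests with $1\le d<2$, we have determined it beyond rank $(d^2+2)n/6$ only for large $n$, and only up to rank $n-C(d)$. We do not know whether more than three monotone pieces can occur.

The derivative formula (A.3) below does not depend on the choice of the critical value curve. It may therefore be of use for the Berk–Jones test and the other phi-divergence tests of [8].

## Appendix A: Proofs of Section 3

Integrating the derivative of $(1-u)^ae^{-su}$ over $[0,1]$ gives
$$
s\varphi_a'(s)=1-(a+s)\varphi_a(s). \tag{A.1}
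$$
Hence $1/\varphi_a(s)=a+s-s\,m$, where $m=-\varphi_a'(s)/\varphi_a(s)$ is the mean of the density on $(0,1)$ proportional to $(1-u)^{a-1}e^{-su}$. For $s>0$, the ratio of this density to the $\mathrm{Beta}(1,a+s)$ density is strictly increasing. Therefore $m>1/(a+s+1)$. Together with $1-u\le e^{-u}$ this yields
$$
a-1+s\le\frac1{\varphi_a(s)}<a+s-\frac s{a+s+1},\qquad s>0. \tag{A.2}
$$
In particular, $\varphi_a(s)\le\min(1,1/s)$, $|s\varphi_a'(s)|\le\varphi_a(s)$, and $\varphi_a(s)=1/s+O(s^{-2})$ as $s\to\infty$.

**Proof of Lemma 3.1.** Put $a=x$ and $b=k+1$, and first let $p=1-q$ vary freely. As a function of $l=\log(p/q)$, the expression $f=p^aq^b/B(a,b)$ is the density of the logit of a $\mathrm{Beta}(a,b)$ variable. Let $\mu$ be its mean, and set
$$
\tau=\int_0^\infty\varphi_a(pt)\varphi_b(qt)\,dt .
$$
Since $dp/dl=pq$, identity (A.1) gives
$$
\frac{d\tau}{dl}=-(aq-bp)\tau+\int_0^\infty\{q\varphi_b(qt)-p\varphi_a(pt)\}\,dt .
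$$
As $T\to\infty$, $\int_0^T\varphi_a=\log T+c_a+o(1)$ for a constant $c_a$. So the last integral equals $c_b-c_a-l$. Since $df/dl=(aq-bp)f$, we obtain
$$
\frac{d(f\tau)}{dl}=(c_b-c_a-l)f .
$$
The bound $\varphi_a(s)\le\min(1,1/s)$ gives $\tau=O(1+|l|)$, so $f\tau\to0$ as $l\to\pm\infty$. Integration over the real line now shows that $c_b-c_a=\mu$.

On the other hand, $f$ is proportional to $e^{xl}(1+e^l)^{-n-1}$, whence $\partial f/\partial x=(l-\mu)f$. Consequently, the distribution function $I_p(x,n+1-x)$ of the beta law satisfies
$$
\frac{\partial}{\partial x}I_p(x,n+1-x)=-f\tau. \tag{A.3}
$$
Now let $p=h(x)$. We have $\Psi=M\tau$, so (2.1) and the chain rule give $-\alpha'=(f/M)(\Psi-1)$.

Put $\beta=xq-kp=2zM$ and $\vartheta=f/(\beta\alpha)$. It remains to bound $\vartheta$. Substituting $t=pe^{-qu}$ in the beta integral gives
$$
\frac\alpha f=\int_0^\infty e^{-xqu+k\chi(u)}\,du,\qquad\chi(u)=\log\frac{1-pe^{-qu}}q .
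$$
Here $\chi(0)=0$, $\chi'(0)=p$ and $-p\le\chi''\le0$. The integrand therefore lies between $e^{-\beta u-kpu^2/2}$ and $e^{-\beta u}$. By Jensen's inequality, $e^{-kp/\beta^2}\le\beta\alpha/f\le1$. Finally, $kp\le npq=\beta^2/d^2$. ∎

**Proof of Lemma 3.2.** With $t=y/(PQ)$,
$$
\Psi=\int_0^\infty\frac{\varphi_x(y/Q)}{Q}\cdot\frac{\varphi_{k+1}(y/P)}{P}\,dy .
$$
By (2.1) and (A.2),
$$
\frac Q{\varphi_x(y/Q)}<y+1+z-\frac{Qy}{y+1+z+Q},
$$
$$
y+1-z\le\frac P{\varphi_{k+1}(y/P)}<y+1-z+\frac{P(1-z+2P)}{y+1-z+2P}.
$$
The substitution $y=1/w-1$ gives (3.1).

For (3.2), note that
$$
L:=\frac1{2z}\log\frac{1+z}{1-z}=\int_0^\infty\frac{dy}{(y+1+z)(y+1-z)} .
$$
The two upper bounds above are at most $y+1+z$ and $y+1-z+P$. Hence
$$
L-\Psi\le\frac1{1+z}\int_0^\infty\Big(\frac1{y+1-z}-\frac1{y+1-z+P}\Big)dy=\frac{\log(1+\kappa)}{1+z}.
$$
By (A.1), $\varphi_x(s)-1/(x+s)=-s\varphi_x'(s)/(x+s)$. With $y=Qs$ we get
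$$
\Psi-L\le\int_0^\infty\frac{-s\varphi_x'(s)\,ds}{(x+s)(Qs+1-z)}\le\frac{\varphi_x(0)}{xQ}=\frac\xi{1+z}.\qquad ∎
$$

**Proof of Lemma 3.3.** The function $t\mapsto\mathbb P(\mathrm{Bin}(n,t)\ge i+1)$ equals $\alpha_{i,n}-\pi_i$ at $h(i)$ and $\alpha_{i+1,n}$ at $h(i+1)$. Its derivative is $k\binom nit^i(1-t)^{k-1}$. Integrating it and substituting $t=h(i+u)$ gives (3.4).

Evaluate $z,\xi,\kappa$ at $x=i$. Then
$$
z(i+u)=z\,\{z^2+(1-z^2)(1+u\xi)(1-u\kappa)\}^{-1/2}.
$$
By (3.3), $R_i$ is therefore an analytic function of $(z,\xi,\kappa)$ near the origin.

Let $\varrho^2=\xi+\kappa$. For $d\le2$, (2.2) gives $z\le\varrho$. Up to errors $O(\varrho^4)$, uniformly in $u$,
$$
\begin{aligned}
z(i+u)&=z-\tfrac12uz(\xi-\kappa),\\
G_i'&=(1-z)\{1+u\kappa+\tfrac12uz(\xi-\kappa)\},\\
F_i-G_i&=2zu-\tfrac12u^2(\xi+\kappa)-u^2z(\xi-\kappa).
\end{aligned}
$$
Integration yields
$$
1-R_i=\frac{z^2+z^3}3+\frac\xi6-\frac\kappa3+\frac{z(\xi-\kappa)}6+O(\varrho^4)
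=(1+z)\Big(\frac{z^2}3+\frac\xi6-\frac\kappa3+\frac{z\kappa}6\Big)+O(\varrho^4).
$$
Inserting $z=d\varrho/2+O(\varrho^3)$, $\varrho^2=n/(ik)$ and $\kappa/\varrho^2=i/n$ gives (3.5). ∎

## Appendix B: Proofs of Section 4

**Proof of Theorem 4.1.** By Lemma 3.1, it suffices to show that $\Psi>1$ if $1\le x<n$ and $x\le(d^2+2)n/6$. By (2.2),
$$
c:=(1+z)P-z^2=z^2\Big(\frac{4x}{d^2n}-1\Big),\qquad (1-z)Q-2c=\frac{2z^2}{d^2}\Big(d^2+2-\frac{6x}n\Big)\ge0 .
$$
Since $d\ge1$, we have $x/n\le d^2/2$, and so $c\le z^2$. It follows that $P\le2z^2/(1+z)\le z$, and hence $t_{2P-z}\le t_z$. Moreover,
$$
1-zw+Pw\,t_z(w)=\frac{1+cw^2}{1+zw}. \tag{B.1}
$$
Thus (3.1) gives $\Psi>\int_0^1dw/A(w)$, where
$$
A(w)=(1+cw^2)\Big(1-\frac{Qw(1-w)}{(1+zw)(1+zw+Qw)}\Big)>0 .
$$
If $c\le0$, then $A\le1$ and we are done. This already settles the case $d\ge2$.

Now let $0<c\le z^2$. By Jensen's inequality it is enough to prove $\int_0^1A\le1$. Since $A$ decreases in $Q$ and $Q\ge2c/(1-z)$,
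$$
A(w)\le1+cw^2-2cw(1-w)g_c(w),\qquad g_c(w)=\frac{1+cw^2}{(1+zw)\{(1-z)(1+zw)+2cw\}} .
$$
Let $V$ have density $6w(1-w)$ on $(0,1)$. Then
$$
\int_0^1A\le1+\frac c3\{1-\mathbb E g_c(V)\}.
$$
As $(1-z)(1+zw)\le1$, the function $g_c$ decreases in $c$. It therefore remains to show that $\mathbb Eg_{z^2}(V)\ge1$.

We have $g_{z^2}(w)-1=z(1-2w-z^2w^2)/N(w)$ with
$$
N(w)=(1+zw)\{1-z+z(1+z)w\}=1-z+2zw+z^2(1+z)w^2 .
$$
Put $\nu=N(1/2)=1+z^2(1+z)/4$. Since $N$ is a product of positive affine functions, $N(w)N(1-w)\le\nu^2$. The symmetry of $V$ and $\mathbb E(1-2V)^2=1/5$ give
$$
\mathbb E\frac{1-2V}{N(V)}=\frac{z(2+z+z^2)}2\,\mathbb E\frac{(1-2V)^2}{N(V)N(1-V)}\ge\frac{z(2+z+z^2)}{10\nu^2}.
$$
Furthermore, $N(w)=(1+z)w(1+z^2w)+(1-z)(1-w)$. By concavity,
$$
\mathbb E\frac{V^2}{N(V)}\le\frac1{1+z}\,\mathbb E\frac V{1+z^2V}\le\frac1{(1+z)(2+z^2)}\le\frac1{2(1+z)\nu}.
$$
Altogether,
$$
\mathbb Eg_{z^2}(V)-1\ge\frac{z^2\{(1+z)(2+z+z^2)-5z\nu\}}{10(1+z)\nu^2}.
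$$
The expression in braces equals $2(1-z)+2z^2-\frac14z^3-\frac54z^4$, which is positive. ∎

**Proof of Theorem 4.2.** Let $B_i$ denote the left-hand side of (3.5). It has the sign of $\alpha_{i,n}-\alpha_{i+1,n}$.

(i) Put $y=i/n$ and $s=n^{-1/2}$. Then $\xi=s^2/y$, $\kappa=s^2/(1-y)$ and $z=ds/\sqrt{d^2s^2+4y(1-y)}$. By the proof of Lemma 3.3, $B_i=B(y,s)$ for a function $B$ that is analytic near $(\theta,0)$ and satisfies
$$
B(y,s)=6(\theta-y)+ds\sqrt{y/(1-y)}+O(s^2).
$$
Hence there is an $\eta>0$ such that, for small $s$, $B$ is strictly decreasing in $y\in[\theta-\eta,\theta+\eta]$. Its zero in this interval is
$$
\theta+\frac{ds}6\sqrt{\theta/(1-\theta)}+O(s^2).
$$
For $y<\theta-\eta$ and large $n$, Theorem 4.1 gives $B_i>0$. For $y>\theta+\eta$, (3.5) gives $B_i<0$ as soon as $k\ge C(d)$.

(ii) Put $e=4-d^2$ and $e_n=3(6/n)^{1/3}$, so that $4-(d_n^*)^2=e_n+O(n^{-2/3})$. We may thus work with $e$ in place of $d$. For $d\le2$, (3.5) reads
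$$
B_i=-e+\frac{6k}n+d\sqrt{\frac{1-k/n}{k}}+O\Big(\frac1i+\frac1k\Big).
$$
For $k=\lfloor(n/6)^{2/3}\rfloor$ this is at most $e_n-e+O(n^{-2/3})$. It is negative if $e\ge e_n+Cn^{-2/3}$ and $C$ is large.

Conversely, let $e\le e_n-Cn^{-2/3}$. By Theorem 4.1 we may assume that $e>0$ and $k<1+en/6=O(n^{2/3})$. Then
$$
B_i=-e+6k/n+2k^{-1/2}+O(n^{-1/3}k^{-1/2}+k^{-1}).
$$
We distinguish three ranges, with $K$ a sufficiently large absolute constant.

If $k\ge n^{2/3}/100$, the error term is $O(n^{-2/3})$. By the arithmetic–geometric mean inequality, $6k/n+2k^{-1/2}\ge e_n$. So $B_i>0$ if $C$ is large.

If $K\le k<n^{2/3}/100$, then $B_i\ge k^{-1/2}-e_n>0$ for large $n$.

It remains to show that $\Psi>1$ for real $k\in(0,K]$. Here $z^2\ge1/(1+4K)$. Since $d\to2$, (2.2) shows that $P-z^2/(1+z)\to0$ uniformly as $n\to\infty$. By (3.1),
$$
\Psi>J(z,P):=\int_0^1\frac{dw}{(1+zw)(1-zw+Pw\,t_{2P-z}(w))}.
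$$
The function $J$ is continuous on $(0,1]\times(0,\infty)$. For $P=z^2/(1+z)$ we have $2P-z<z$, so (B.1) with $c=0$ shows that $J>1$. By compactness, $\Psi>1$ for all large $n$. ∎

**Proof of Theorem 4.3.** By Lemma 3.1 and (3.2),
$$
-(\log\alpha)'=\vartheta\,\{H(z)+E\},\qquad |E|\le2z\{\xi+\log(1+\kappa)\},
$$
where $\vartheta=1+O(d^{-2})$. In view of (2.3), it suffices to prove
$$
\int_i^{i+1}|E|\,dx\le\frac C{\log d}\int_i^{i+1}H(z)\,dx,\qquad 1\le i<n .
$$
Suppose first that $xk/n\ge d$ on all of $[i,i+1]$, that is, $\xi+\kappa\le1/d$. By (2.2), $1/(1-z^2)\le1+d/4$, and then $\xi+\kappa\le3z^2/d$. Thus $|E|\le6z^3/d\le9H(z)/d$.

Otherwise $xk/n\le d+1$ on all of $[i,i+1]$, because $x(n-x)/n$ has Lipschitz constant $1$. Then $1/(1-z^2)\ge1+d/6$. Since
$$
H(z)\ge\max\{\tfrac23z^3,\,-\log(1-z^2)-2\},
$$
we get $H(z)\ge c_0\log d$ for an absolute constant $c_0>0$. On the other hand, $\int_i^{i+1}|E|\,dx\le6\log2$. This proves the bound.

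For optimality, take $n=2$ and let $d\to\infty$. Then $h(1)\sim1/(2d^2)$ and $h(2)\sim2/d^2$. Hence $\log(\alpha_{1,2}/\alpha_{2,2})=\log(d^2/4)+o(1)$, whereas $\Lambda(2)-\Lambda(1)=\log(d^2/2)+o(1)$. ∎

## Appendix C: Proofs of Section 5

Throughout this appendix, $d\ge1$ and $1\le i<k=n-i$. We write
$$
z=z(i)=z(k),\qquad \varepsilon=\frac1i-\frac1k,\qquad\gamma=z^2+z-1,\qquad z_0=\frac{\sqrt5-1}2,
$$
so that $\gamma>0$ if and only if $z>z_0$. By (1.2) and (3.4), Theorem 5.1 states that
$$
\pi_i(1-R_i)>\pi_k(1-R_k). \tag{C.1}
$$
Let $D=d\sqrt n$, $S=\sqrt{D^2+4y}$ and $\phi(y)=4/\{S(S+D)\}$. Then $1-z(x)=y\phi(y)$ at $y=x(n-x)$. For $0\le u\le1$ put $y_\pm=(i\pm u)(k\mp u)$. We have $y_-\le ik\le y_+$, hence $z(i+u)\le z\le z(k+u)$. By (3.3),
$$
G_i'(u)=k(i+u)\phi(y_+),\qquad G_k'(u)=i(k+u)\phi(y_-). \tag{C.2}
$$

**Lemma C.1.** *It holds that $R_i<1$. If $z>z_0$, then $R_i/(1-R_i)\le3/\gamma$.*

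**Proof.** If $i+1\le n/2$, then $R_i<1$ by Theorem 4.1. The remaining case is $k=i+1$, with $n\ge3$ odd. By (2.1), the substitution
$$
\frac t{1-t}=\frac{n+s}{n-s}\cdot\frac{1-z}{1+z},\qquad-1\le s\le1,
$$
parametrizes $t\in[h(i),h(i+1)]$. It turns the integral in (3.4) into
$$
R_i=\frac{n(1-z)}2\int_{-1}^1\Big(\frac{n^2-s^2}{n^2-1}\Big)^i\frac{(n+z)^n}{(n-zs)^{n+1}}\,ds .
$$
The first factor of the integrand is even and decreases on $[0,1]$. The second factor is convex, so its even part increases there. Chebyshev's integral inequality gives
$$
R_i\le\bar a\,\frac{1-z}{2z}\,(e^{2z\lambda}-1),
$$
where
$$
\bar a=\int_0^1\Big(\frac{n^2-s^2}{n^2-1}\Big)^ids\le\int_0^1e^{(1-s^2)/(2n+2)}ds\le1+\frac2{3(2n+1)}
$$
and
$$
1\le\lambda=\frac n{2z}\log\frac{n+z}{n-z}\le1+\frac{z^2}{3(n^2-1)} .
$$
Since $v/(1-e^{-v})<5/2$ for $0<v\le25/12$, we have $e^{2z\lambda}-1\le\lambda^{5/2}(e^{2z}-1)$. Also,
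$$
\log\frac{(1-z)(e^{2z}-1)}{2z}=\log(1-z)+z+\log\frac{\sinh z}z\le-\frac{z^2+z^3}3 .
$$
Therefore
$$
3\log R_i\le\frac2{2n+1}-z^2\Big(1+z-\frac5{2(n^2-1)}\Big).
$$
Now $z^2=nd^2/(nd^2+n^2-1)>1/(n+1)$, and so $z>2/(n+1)$. The last bracket thus exceeds $1+3/(4n+4)>(2n+2)/(2n+1)$. Hence $R_i<1$.

For the second assertion, (C.2) and (3.3) give
$$
G_i'\le(1-z)(1+u/i),\qquad F_i'-G_i'\le\frac{2zi}{i+u}.
$$
So the integrand of $R_i$ is at most $(1-z)(1+u/i)^{1+2zi}$. This bound decreases in $i$, because $(v+c)\log(1+1/v)$ decreases in $v>0$ for $c\ge1/2$. Consequently,
$$
R_i\le R^*(z):=(1-z)\int_0^1(1+u)^{1+2z}du=\frac{(1-z)(4^{1+z}-1)}{2(1+z)} .
$$
We have $R^*(z_0)=0.994\ldots<1$. For $z\ge z_0$,
$$
(\log R^*)'(z)\le-\frac1{1-z_0}+2\log2<-1 .
$$
Thus $R_i\le e^{-(z-z_0)}$, and $R_i/(1-R_i)\le1/(z-z_0)$. Finally, $\gamma=(z-z_0)(z+z_0+1)\le3(z-z_0)$. ∎

**Lemma C.2.** *If $R_k<1$, then $R_k\ge e^{-\delta}R_i$, where $\delta=\varepsilon\gamma_+^2/(2+2z)$ and $\gamma_+=\max(\gamma,0)$.*

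**Proof.** The function $-\phi'/\phi=2/S^2+2/\{S(S+D)\}$ is convex and decreasing in $y$. At $y=ik$ it equals
$$
\frac{(1-z)(2+z)}{2ik}=\frac{1-\gamma}{2ik}.
$$
The interval $[y_-,y_+]$ has length $2u(k-i)$ and midpoint $ik-u^2$. Hence $\log\{\phi(y_-)/\phi(y_+)\}\ge\varepsilon u(1-\gamma)$.

Put $\rho(s)=ik/\{(i+s)(k+s)\}\le1$. By (C.2) and (3.3),
$$
\log\frac{G_i'(u)}{G_k'(u)}\le\varepsilon\int_0^u\{\rho(s)-(1-\gamma)\}\,ds,\qquad F_k'(s)-F_i'(s)\ge\varepsilon(1+z)s\rho(s).
$$
In particular, $F_k\ge F_i$. Since $\gamma<1$, we also obtain
$$
\log\frac{G_i'e^{F_i}}{G_k'e^{F_k}}\le\varepsilon\int_0^u\big\{\rho(s)\big(1-(1+z)s\big)-(1-\gamma)\big\}ds\le\varepsilon\int_0^\infty\big(\gamma-(1+z)s\big)_+ds=\delta .
$$
Define $G$ by $G(0)=0$ and $G'=\min(G_i',G_k')$. Then $G'e^{F_k}\ge e^{-\delta}G_i'e^{F_i}$ and $G\le G_i$. Therefore
$$
R:=\int_0^1G'e^{F_k-G}\,du\ge e^{-\delta}R_i .
$$

It remains to show that $R\le R_k$. Let $Y=e^{F_k-G_k}$ and $T(u)=\int_u^1G_k'Y$. We have $(Y-T)'=F_k'Y>0$ and $Y(0)-T(0)=1-R_k>0$, so $Y>T$ on $[0,1]$. The function $b=G_k-G$ is non-decreasing with $b(0)=0$. Integration by parts gives
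$$
R=\int_0^1(G_k'-b')e^bY\,du=R_k-\int_0^1b'e^b(Y-T)\,du\le R_k.\qquad ∎
$$

**Proof of Theorem 5.1.** If $R_k\ge1$, then (C.1) follows from $R_i<1$. So let $R_k<1$. By Lemma C.2,
$$
\frac{1-R_k}{1-R_i}\le1+\frac{\delta R_i}{1-R_i}\le1+\varepsilon z^3 . \tag{C.3}
$$
The second inequality is trivial if $z\le z_0$. For $z>z_0$, Lemma C.1 gives
$$
\frac{\delta R_i}{1-R_i}\le\frac{3\varepsilon\gamma}{2+2z}\le\varepsilon\gamma,
$$
and $z^3-\gamma=(1-z)^2(1+z)\ge0$.

Next, $\pi_i=\binom ni(i/n)^i(k/n)^ke^{-\Lambda(i)}$, and the factor in front of the exponential is symmetric in $i$ and $k$. The derivative of $(2x-n)z(x)$ is $2(1+n/d^2)z(x)^3$. Hence, by (2.3),
$$
\log\frac{\pi_i}{\pi_k}=\Lambda(k)-\Lambda(i)\ge\frac23\int_i^kz(x)^3dx=\frac23\cdot\frac{z(k-i)d^2}{d^2+n}.
$$
As $4ik\le n^2$, we have $d^2/(d^2+n)\ge4ikz^2/n^2$. Moreover, $ik/n\ge2/3$. Thus
$$
\log\frac{\pi_i}{\pi_k}\ge\frac83\Big(\frac{ik}n\Big)^2\varepsilon z^3\ge\frac{32}{27}\,\varepsilon z^3>\log(1+\varepsilon z^3).
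$$
Together with (C.3), this proves (C.1). ∎
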